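\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\Cc}{C_{\mathsf{c}}}
\newcommand{\Cu}{C_{\mathsf{u}}}
\newcommand{\WAP}{\mathcal{WAP}}
\newcommand{\SAP}{\mathcal{SAP}}
\newcommand{\mus}{\mu_{\mathsf{s}}}
\newcommand{\Ps}{P_{\mathsf{s}}}

\begin{document}

\title[The hull of a weakly almost periodic measure]{A short proof of the
structure theorem for the hull of a weakly almost periodic measure}
\author{Claude}
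\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenz and Strungaru showed that the hull of a weakly almost periodic measure
$\mu$ is a weakly almost periodic system whose only minimal component is the
hull of the strongly almost periodic part $\mus$. They also showed that it is
measurably conjugate to a compact group rotation and has a basis of continuous
eigenfunctions. We give a short proof, valid on every locally compact abelian
group. From the theory of almost periodic functions we use only that they form
algebras with an invariant mean. The minimal component is the support of the
measure defined by the mean, and one inequality shows that it contains $\mus$.
The rest follows from the continuity of the mean square distance on the hull,
which also yields the existence of $\mus$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In mathematical diffraction theory a solid is described by a translation
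bounded measure on a locally compact abelian group $G$, and its diffraction
pattern is the Fourier transform of its autocorrelation. Autocorrelations are
weakly almost periodic. Each weakly almost periodic measure has an
\textbf{Eberlein decomposition}
\[
\mu=\mus+\mu_0
\]
with $\mus$ strongly almost periodic and $\mu_0$ null weakly almost periodic
\cite{EBE3,ARMA,MoSt}. For an autocorrelation, the two summands account for
the Bragg peaks and the diffuse background.

Lenz and Strungaru \cite{LS} found the dynamical meaning of this decomposition
in terms of the hull $\XX(\mu)$, the vague closure of the translates of $\mu$.
Their main result consists of the following statements.
\begin{itemize}
\item[(A)] A translation bounded measure $\mu$ is weakly almost periodic
exactly when $\XX(\mu)$ is a weakly almost periodic system.
\item[(B)] For such $\mu$ one has $\mus\in\XX(\mu)$. The hull is uniquely
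ergodic, and $\XX(\mus)$ is its only minimal component.
\item[(C)] The set $\XX(\mus)$ is a compact abelian group, and
$\nu\mapsto\nu_{\mathsf{s}}$ is a continuous $G$-map of $\XX(\mu)$ onto it.
The hull is minimal exactly when $\mu=\mus$.
\item[(D)] This map is a measurable conjugacy to the group rotation, and the
hull has pure point spectrum with continuous eigenfunctions.
\end{itemize}
See Theorems 3.6, 3.15, 3.26 and 4.2 and Corollaries 3.9, 3.16 and 3.18 of
\cite{LS}. The purpose of this note is to give a simpler proof of (A)--(D).

Three routes to results of this kind are known to us. In \cite{LS}, the
relation $\mus\in\XX(\mu)$ is obtained by producing large regions on which
$\mu_0$ is small and finding almost periods of $\mus$ inside them. The rest of
(B) then draws on the theory of weakly almost periodic flows of Ellis and
Nerurkar \cite{EN}, and on the description of null weakly almost periodic
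measures by Fourier--Bohr coefficients \cite{ARMA}. The second route is the
semigroup theory of de Leeuw and Glicksberg \cite{dLG}. There the almost
periodic part is produced by the minimal idempotent of a compact semigroup,
and a joint continuity theorem \cite{Ell} makes the minimal ideal a
topological group. The third is the theory of Weyl almost periodic measures
and points of Lenz, Spindeler and Strungaru \cite{LSS1,LSS2}, which contains
the ergodic and spectral statements as a special case when $G$ is
$\sigma$-compact.

None of these theories is needed below. Beyond textbook functional analysis,
our only input on almost periodicity is Theorem~\ref{thm:input}. The proof
rests on two observations.

First, the mean defines an invariant measure $m$ on the hull, whose support
lies in every non-empty closed invariant set. If $\mus$ were outside this
support, a tent function centred at $\mus$ would have positive mean along the
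orbit of $\mus$ and mean zero along the orbit of $\mu$. This is impossible, as
$\mu_0$ is null. That gives (B).

Second, in the mean square norm the hull lies on a sphere, and on a sphere
weak convergence is norm convergence. So the mean square distance is
continuous on the hull. That gives (C) and (D). It also proves that the
Eberlein decomposition exists, so this need not be quoted either.

Several ingredients have a history. The isometry used for (A) and the
comparison of topologies in Lemma~\ref{lem:weak} appear in \cite{LS}, where it
is also remarked that unique ergodicity can be derived from the mean. Supports
of invariant measures are related to closeness of orbits on average in
\cite{LT}. Forming a compact group from an averaged distance is the idea of
the autocorrelation topology \cite{MS,BLM} and of the theory of mean
equicontinuity \cite{LTY,DG,FGL}. Mean equicontinuity of weakly almost
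periodic functions was obtained by Garc\'{\i}a-Ramos and Marcus
\cite[Sect.~2.3]{GM} as a consequence of the de Leeuw--Glicksberg
decomposition; we prove the continuity directly and deduce the decomposition.
Passing from weak to norm convergence in Hilbert space is a classical device
for compact semitopological groups, see \cite[App.~G]{EFHN}. What we add is
the direct argument on the hull, chiefly the proofs of
Theorem~\ref{thm:main}, Lemma~\ref{lem:distance} and
Theorem~\ref{thm:structure}.

Section~\ref{sec:background} fixes the notation and states what we use.
Statements (A) and (B) are proved in Section~\ref{sec:hull}, statement (C) in
Section~\ref{sec:structure} and statement (D) in Section~\ref{sec:spectrum}.

\section{Background and notation}\label{sec:background}

Let $G$ be a locally compact abelian group; no countability assumption is
made. We write $\Cu(G)$ for the Banach space of bounded uniformly continuous
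functions on $G$, and $\Cc(G)$ for the continuous functions with compact
support. All measures are Radon measures and all compact spaces are Hausdorff.

\subsection{Measures and their hulls}
A \textbf{dynamical system} is a compact space $\XX$ with a continuous action
$T$ of $G$. A \textbf{minimal component} is a minimal non-empty closed
invariant subset. The system is \textbf{uniquely ergodic} if it carries
exactly one invariant probability measure. It is \textbf{weakly almost
periodic} if $\{F\circ T^t: t\in G\}$ is weakly relatively compact in $C(\XX)$
for each $F\in C(\XX)$.

A complex measure $\mu$ on $G$ is \textbf{translation bounded} if
$\|\mu\|_K:=\sup_{t}|\mu|(t+K)$ is finite for each compact $K\subset G$. The
space $\cM^\infty(G)$ of these measures carries the \textbf{vague topology},
which is generated by the linear functionals
\[
\phi_c(\nu):=(c*\nu)(0),\qquad c\in\Cc(G).
\]
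We let $G$ act by $T^t\nu:=\delta_{-t}*\nu$. The sign, which does not affect
(A)--(D), is chosen so that $\phi_c(T^t\nu)=(c*\nu)(t)$.

The \textbf{hull} $\XX(\mu)$ is the vague closure of $\{T^t\mu:t\in G\}$. It
is a dynamical system \cite{BL}. Indeed, all translates $\nu$ of $\mu$, and
hence all their pointwise limits on $\Cc(G)$, satisfy
$|\nu(c)|\le\|\mu\|_K\|c\|_\infty$ whenever $c$ is supported in a translate of
$K$. Compactness then follows from Tychonoff's theorem, and continuity of the
action from the uniform continuity of each $c$.

For a function $F$ defined on the orbit of $\nu$ we put
\[
F_\nu(t):=F(T^t\nu),\qquad\mbox{so that}\qquad(\phi_c)_\nu=c*\nu,
\]
and we set $\cA(\nu):=\{F_\nu: F\in C(\XX(\nu))\}\subset\Cu(G)$.

\subsection{Almost periodic functions and measures}
A function $f\in\Cu(G)$ is \textbf{Bohr almost periodic} if its translates
form a relatively compact set in the norm topology, and \textbf{weakly almost
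periodic} if they do so in the weak topology. These functions form the spaces
$SAP(G)\subset WAP(G)$. We use the following classical facts.

\begin{theorem}[\cite{EBE}; see also \cite{Bur,MoSt}]\label{thm:input}
\leavevmode
\begin{itemize}
\item[(a)] $SAP(G)$ and $WAP(G)$ are closed, translation invariant, unital
$*$-subalgebras of $\Cu(G)$. In particular, they are stable under
$f\mapsto|f|$.
\item[(b)] There is a positive, translation invariant linear functional $M$ on
$WAP(G)$ with $M(1)=1=\|M\|$. For each $f\in WAP(G)$, the constant $M(f)$ is a
uniform limit of convex combinations of translates of $f$.
\end{itemize}
\end{theorem}

The functional $M$ is the \textbf{mean}. If $G$ has a F{\o}lner sequence, it
is the usual limit of averages.

\begin{definition}
Let $\mu\in\cM^\infty(G)$. It is \textbf{weakly almost periodic} if
$c*\mu\in WAP(G)$ for all $c\in\Cc(G)$, and \textbf{strongly almost periodic}
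if $c*\mu\in SAP(G)$ for all $c$. It is \textbf{null weakly almost periodic}
if $c*\mu\in WAP(G)$ and $M(|c*\mu|)=0$ for all $c$. The three vector spaces
so defined are written $\WAP(G)$, $\SAP(G)$ and $\WAP_0(G)$. An
\textbf{Eberlein decomposition} of $\mu$ is a representation $\mu=\mus+\mu_0$
with $\mus\in\SAP(G)$ and $\mu_0\in\WAP_0(G)$.
\end{definition}

The next fact goes back to Bohr.

\begin{lemma}\label{lem:bohr}
If $f\in SAP(G)$, $f\ge0$ and $f\neq0$, then $M(f)>0$.
\end{lemma}

\begin{proof}
After a translation, $\varepsilon:=f(0)/2>0$. Choose $s_1,\dots,s_k$ such that
every translate $f(\cdot+t)$ is uniformly within $\varepsilon$ of some
$f(\cdot+s_j)$. Evaluating at $-s_j$ gives $f(t-s_j)\ge\varepsilon$. Hence
$\sum_j f(\cdot-s_j)\ge\varepsilon$ on $G$, and $kM(f)\ge\varepsilon$.
\end{proof}

Taking $f=|c*\nu|$ we see that $\SAP(G)\cap\WAP_0(G)=\{0\}$. So a measure has
at most one Eberlein decomposition.

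\section{The hull and its minimal component}\label{sec:hull}

In this section we prove (A) and (B).

\subsection{Weak almost periodicity of the hull}
We first transfer weak almost periodicity from a measure to its hull.

\begin{theorem}\label{thm:wap}
Let $\mu\in\cM^\infty(G)$. The system $\XX(\mu)$ is weakly almost periodic if
and only if $\mu\in\WAP(G)$.
\end{theorem}

\begin{proof}
The orbit of $\mu$ is dense, so $F\mapsto F_\mu$ is an isometric
$*$-isomorphism of $C(\XX(\mu))$ onto $\cA(\mu)$. It sends $F\circ T^t$ to
$F_\mu(\cdot+t)$. By the Hahn--Banach theorem, the closed subspace $\cA(\mu)$
is weakly closed in $\Cu(G)$ and its weak topology is the induced one. Thus
$\XX(\mu)$ is weakly almost periodic if and only if $\cA(\mu)\subset WAP(G)$.

By the Stone--Weierstra{\ss} theorem, the functions $(\phi_c)_\mu=c*\mu$
generate $\cA(\mu)$ as a closed unital $*$-algebra. By
Theorem~\ref{thm:input}(a), the inclusion therefore holds if and only if all
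$c*\mu$ lie in $WAP(G)$.
\end{proof}

From now on, weak compactness enters only through the following lemma.

\begin{lemma}\label{lem:weak}
Let $\mu\in\WAP(G)$ and $F\in C(\XX(\mu))$. Then $\nu\mapsto F_\nu$ maps
$\XX(\mu)$ into $\cA(\mu)\subset WAP(G)$, and it is continuous for the weak
topology of $\cA(\mu)$. In particular, $\XX(\mu)\subset\WAP(G)$.
\end{lemma}

\begin{proof}
By the preceding proof, the weak closure $W$ of the translates of $F_\mu$ is a
weakly compact subset of $\cA(\mu)$. The pointwise topology is Hausdorff and
coarser than the weak one. So the two agree on $W$, and $W$ is closed in the
product space $\CC^G$. The map $\nu\mapsto F_\nu$ is continuous into $\CC^G$
and sends the orbit of $\mu$ into $W$. Hence it maps $\XX(\mu)$ continuously
into $W$. For the last claim take $F=\phi_c$.
\end{proof}

\subsection{Unique ergodicity and the minimal component}
The mean provides both the invariant measure and the minimal component.

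\begin{proposition}\label{prop:measure}
Let $\mu\in\WAP(G)$. Then $\XX(\mu)$ has exactly one invariant probability
measure $m$, and
\begin{equation}\label{eq:mean}
\int F\,dm=M(F_\nu)\qquad\mbox{for all }F\in C(\XX(\mu)),\ \nu\in\XX(\mu).
\end{equation}
The set $\SSS:=\supp m$ is the only minimal component of $\XX(\mu)$.
\end{proposition}

\begin{proof}
The function $\nu\mapsto M(F_\nu)$ is continuous by Lemma~\ref{lem:weak} and
constant on the orbit of $\mu$. So it is constant, and by the Riesz theorem
\eqref{eq:mean} defines an invariant probability measure $m$. By
Theorem~\ref{thm:input}(b) and the isometry $F\mapsto F_\mu$, the constant
$M(F_\mu)$ is a uniform limit of convex combinations of the functions
$F\circ T^t$. Hence every invariant probability measure gives $F$ the integral
$M(F_\mu)$, and so equals $m$.

The set $\SSS$ is non-empty, closed and invariant. Let $\YY$ be any such
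subset of $\XX(\mu)$ and pick $\nu\in\YY$. If a continuous $F\ge0$ vanishes on
$\YY$, then $F_\nu=0$, so $\int F\,dm=0$ and $F$ vanishes on $\SSS$. Urysohn's
lemma gives $\SSS\subset\YY$.
\end{proof}

We come to the central statement. Its formulation presupposes that $\mus$
exists, which is classical \cite{ARMA} and is proved independently in
Theorem~\ref{thm:structure}.

\begin{theorem}\label{thm:main}
Let $\mu\in\WAP(G)$ have the Eberlein decomposition $\mu=\mus+\mu_0$. Then
$\mus\in\SSS$. Consequently $\mus\in\XX(\mu)$, and $\XX(\mus)=\SSS$ is the
only minimal component of $\XX(\mu)$.
\end{theorem}

\begin{proof}
Suppose that $\mus\notin\SSS$. As $\SSS$ is vaguely closed, there is a
seminorm $p=|\phi_{c_1}|+\dots+|\phi_{c_n}|$ such that the tent function
\[
F(\nu):=\max\{0,\,1-p(\nu-\mus)\},\qquad\nu\in\cM^\infty(G),
\]
vanishes on $\SSS$. The function
$F_{\mus}=\max\{0,\,1-\sum_i|c_i*\mus-(c_i*\mus)(0)|\}$ lies in $SAP(G)$ and
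equals $1$ at the origin. Moreover $F(T^t\mus)\le F(T^t\mu)+p(T^t\mu_0)$ by
the triangle inequality. Now Lemma~\ref{lem:bohr} and \eqref{eq:mean} give
\[
0<M(F_{\mus})\le M(F_\mu)+\sum_{i=1}^nM(|c_i*\mu_0|)=\int F\,dm+0=0,
\]
a contradiction. So $\mus\in\SSS$, and $\XX(\mus)=\SSS$ by minimality.
\end{proof}

\begin{remark}
To obtain only $\mus\in\XX(\mu)$, which is \cite[Thm.~3.15]{LS}, replace
$\SSS$ by $\XX(\mu)$ in this argument. Then $F_\mu=0$, and the contradiction
reads $0<M(F_{\mus})\le\sum_iM(|c_i*\mu_0|)=0$. This uses none of the other
results of this section.
\end{remark}

\section{The mean square distance and the structure of the hull}
\label{sec:structure}

In this section we prove (C). We fix $\mu\in\WAP(G)$ and take $m$ and $\SSS$
from Proposition~\ref{prop:measure}. We use neither Theorem~\ref{thm:main} nor
the existence of Eberlein decompositions.

\begin{definition}
For $c\in\Cc(G)$, the \textbf{mean square distance} on $\XX(\mu)$ is
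\[
d_c(\nu,\omega):=M\big(|c*\nu-c*\omega|^2\big)^{1/2}.
\]
\end{definition}

The form $M(f\overline g)$ is positive semidefinite and translation invariant,
so $d_c$ is a $G$-invariant pseudometric. Since
$M(|f|)^2\le M(|f|^2)\le\|f\|_\infty M(|f|)$, we have
\begin{equation}\label{eq:null}
\nu-\omega\in\WAP_0(G)\quad\Longleftrightarrow\quad
d_c(\nu,\omega)=0\ \mbox{ for all }c\in\Cc(G).
\end{equation}

\begin{lemma}\label{lem:distance}
\leavevmode
\begin{itemize}
\item[(a)] Each $d_c$ is continuous on $\XX(\mu)\times\XX(\mu)$.
\item[(b)] The family $(d_c)_{c\in\Cc(G)}$ separates the points of $\SSS$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Expanding the square and using \eqref{eq:mean}, we find
\[
d_c(\nu,\omega)^2=2\int|\phi_c|^2\,dm
-2\operatorname{Re}M\big((c*\nu)\,\overline{(c*\omega)}\big).
\]
For fixed $\omega$, the last mean is a bounded linear functional of $c*\nu$,
so it is continuous in $\nu$ by Lemma~\ref{lem:weak}. Hence
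$d_c(\nu,\omega)\to d_c(\omega,\omega)=0$ as $\nu\to\omega$. Joint continuity
follows from the triangle inequality.

(b) Let $\nu,\omega\in\SSS$. Then $\nu\in\WAP(G)$ and
$\omega\in\SSS=\XX(\nu)$. Lemma~\ref{lem:weak}, with $\nu$ in place of $\mu$,
gives $c*\omega\in\cA(\nu)$. So $c*\nu-c*\omega=H_\nu$ for some
$H\in C(\SSS)$. Extending $H$ continuously to $\XX(\mu)$, we get from
\eqref{eq:mean}
\[
d_c(\nu,\omega)^2=\int|H|^2\,dm.
\]
If this is zero, then $H$ vanishes on $\SSS=\supp m$, and
$\phi_c(\nu)-\phi_c(\omega)=H(\nu)=0$. If that holds for all $c$, then
$\nu=\omega$.
\end{proof}

Invariant pseudometrics yield a group structure in the standard way, compare
\cite{MS,LR}.

\begin{proposition}\label{prop:group}
Let $\sigma\in\SSS$ and $j(t):=T^t\sigma$. There is an addition $\oplus$
making $\SSS$ a compact abelian group, such that $j$ is a continuous
homomorphism with dense range and $T^t\nu=j(t)\oplus\nu$ for $\nu\in\SSS$.
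Moreover, $\SSS\subset\SAP(G)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:distance} and compactness, the $d_c$ generate the topology
of $\SSS$, and $\SSS$ is complete in the uniformity they define. By minimality
$j(G)$ is dense. Invariance and the triangle inequality give
\[
d_c\big(j(s\pm t),j(s'\pm t')\big)\le
d_c\big(j(s),j(s')\big)+d_c\big(j(t),j(t')\big).
\]
So addition and inversion of $G$ induce well defined, uniformly continuous
operations on $j(G)$, and these extend continuously to $\SSS$. The abelian
group axioms and the identity $T^t\nu=j(t)\oplus\nu$ hold on $j(G)$, hence on
$\SSS$.

Now $(c*\nu)(t)=\phi_c(j(t)\oplus\nu)$, and $\phi_c$ is uniformly continuous
on the compact group $\SSS$. So $\nu\mapsto c*\nu$ is norm continuous on
$\SSS$. Its image is norm compact and translation invariant, and therefore
lies in $SAP(G)$.
\end{proof}

It remains to find a point of $\SSS$ at distance zero from $\mu$. We translate
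$\mu$ close to $\SSS$ and then translate back.

\begin{theorem}\label{thm:structure}
Every $\nu\in\XX(\mu)$ has an Eberlein decomposition
$\nu=\nu_{\mathsf{s}}+\nu_0$. The map $\Ps:\nu\mapsto\nu_{\mathsf{s}}$ is a
continuous $G$-map of $\XX(\mu)$ onto $\SSS=\XX(\mus)$, and it is the identity
on $\SSS$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:distance}(a), the invariant set
\[
\Gamma:=\{(\nu,\sigma)\in\XX(\mu)\times\SSS:\
d_c(\nu,\sigma)=0\mbox{ for all }c\}
\]
is compact. If $(\nu,\sigma)\in\Gamma$, then $\nu=\sigma+(\nu-\sigma)$ is the
Eberlein decomposition of $\nu$, by Proposition~\ref{prop:group} and
\eqref{eq:null}. In particular, the projection $\Gamma\to\XX(\mu)$ is
injective.

Pick $\omega\in\SSS$ and a net with $T^{t_\alpha}\mu\to\omega$. After passing
to a subnet, $T^{-t_\alpha}\omega$ converges to some $\sigma\in\SSS$. For
every $c$,
\[
d_c(\mu,\sigma)=\lim_\alpha d_c(\mu,T^{-t_\alpha}\omega)
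=\lim_\alpha d_c(T^{t_\alpha}\mu,\omega)=0.
\]
So the image of the projection contains $\mu$. Being closed and invariant, it
is all of $\XX(\mu)$. The projection is thus a continuous bijection of compact
spaces, hence a homeomorphism, and $\Gamma$ is the graph of a continuous
$G$-map $\Ps:\XX(\mu)\to\SSS$. This map fixes $\SSS$ pointwise because
$(\sigma,\sigma)\in\Gamma$ for all $\sigma\in\SSS$. Finally $\mus\in\SSS$, so
$\XX(\mus)=\SSS$ by minimality.
\end{proof}

\begin{corollary}\label{cor:minimal}
We have $\XX(\mu)\cap\SAP(G)=\SSS$. In particular, minimality of $\XX(\mu)$ is
equivalent to $\mu\in\SAP(G)$, that is, to $\mu=\mus$.
\end{corollary}

\begin{proof}
If $\nu\in\XX(\mu)\cap\SAP(G)$, then $\nu=\nu_{\mathsf{s}}\in\SSS$. The other
inclusion is part of Proposition~\ref{prop:group}. The hull is minimal exactly
when $\mu\in\SSS$.
\end{proof}

\section{Spectral theory of the hull}\label{sec:spectrum}

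In this section we read off (D). Let $\mu\in\WAP(G)$, and give
$\SSS=\XX(\mus)$ the group structure of Proposition~\ref{prop:group} with
$j(t)=T^t\mus$.

\begin{theorem}\label{thm:spectrum}
The invariant probability measure $m$ of $\XX(\mu)$ is the Haar measure of
$\SSS$, and $\Ps$ is a measurable conjugacy from $(\XX(\mu),m)$ to the
rotation by $j$ on $\SSS$. The functions $\lambda\circ\Ps$, with
$\lambda\in\widehat{\SSS}$, form an orthonormal basis of $L^2(\XX(\mu),m)$
consisting of continuous eigenfunctions.
\end{theorem}

\begin{proof}
The measure $m$ is carried by $\SSS$. For $H\in C(\SSS)$, the continuous
function $\omega\mapsto\int H(\omega\oplus\nu)\,dm(\nu)$ is constant on the
dense subgroup $j(G)$, hence on $\SSS$. So $m$ is the Haar measure. The
$G$-map $\Ps$ is the identity on the invariant set $\SSS$ of full measure, so
it is a measurable conjugacy.

The characters of the compact abelian group $\SSS$ form an orthonormal basis
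of $L^2(\SSS,m)$. Hence the functions $\lambda\circ\Ps$ form one of
$L^2(\XX(\mu),m)$. They are continuous by Theorem~\ref{thm:structure}, and
\[
(\lambda\circ\Ps)(T^t\nu)=\lambda\big(j(t)\oplus\Ps(\nu)\big)
=\lambda(j(t))\,(\lambda\circ\Ps)(\nu)
\]
for all $t\in G$ and $\nu\in\XX(\mu)$.
\end{proof}

\end{document}
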